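# Hyperstability, Public Randomization and the Folk Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in generic multistage games with observed actions and any number of players, every subgame-perfect outcome is a limit of outcomes of equilibrium components with nonzero index, once suitable finite public lotteries are added to the game. With such lotteries, neither hyperstability nor Mertens stability refines subgame perfection in the limit. We deduce a folk theorem for hyperstable equilibria of finitely repeated games. We also show that the lotteries are indispensable. Without them, the folk theorem fails on an open set of stage games, even for Kohlberg–Mertens stability.

## 1. Introduction

Kohlberg and Mertens (1986) call a set of equilibria *hyperstable* if it survives every small payoff perturbation of every game obtained by duplicating strategies. This is the most demanding of their notions of stability, and it is closely tied to the fixed point index. A component with nonzero index is hyperstable and contains a stable set in the sense of Mertens (1989). Conversely, Govindan and Wilson (2005) show that uniformly hyperstable components have nonzero index. Pahl and Pimienta (2024), henceforth PP, remove the uniformity requirement for generic two-player extensive-form games. Govindan and Wilson (2025) report that PP have since extended this to any number of players.

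These characterizations leave open how much stability rules out in the dynamic games to which it is applied. Examples suggest that it rules out a great deal. Van Damme (1989) finds twice-repeated games in which repeating a strict equilibrium is unstable. Osborne (1990) shows that, in a class of repeated coordination games, a pure path of stage equilibria is stable only if it is nearly efficient. PP use the index to eliminate further subgame-perfect outcomes of repeated games. One would therefore like to know whether the finite-horizon folk theorem (Benoît and Krishna, 1985; Gossner, 1995) survives strategic stability. To our knowledge, no general answer has been given.

We show that the answer depends on public randomization.

- **Theorem 1.** For every generic multistage game there are finite public lotteries under which the outcomes of components with nonzero index approximate the entire set of subgame-perfect outcomes with public randomization.
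- **Theorem 2.** With such lotteries, the folk theorem holds for components with nonzero index. For two players, this covers every generic stage game with more than one equilibrium. For more players, it covers generic small perturbations of the payoffs in each period.
- **Theorem 3.** Without lotteries, there is an open set of stage games with several equilibria for which every stable outcome repeats one inefficient stage equilibrium from the second period on, whatever the horizon.

The closest antecedent of Theorem 1 is Gul and Pearce (1996). They argue that forward induction loses its force when public randomization convexifies continuation payoffs. Govindan and Robson (1998) reply that, in a key example, their equilibrium uses an inadmissible strategy and their results cannot be preserved under admissibility. Theorem 1 shows that, for generic payoffs and suitable finite lotteries, the conclusion suggested by Gul and Pearce holds even for hyperstability and for Mertens stability, which imposes admissibility.

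Convexity alone does not prove this. The index of an outcome has one factor for each deviation, and this factor is a *signed* count of the continuation equilibria that deter the deviation. Finding a deterring continuation says nothing about whether the count vanishes. We control the counts by an arithmetic argument. Splitting every signal into $q$ equally likely signals, with $q$ prime, preserves all counts modulo $q$ while creating many new continuation payoffs. We can therefore make the counts nonzero one at a time.

The lotteries we construct depend on the game, the stage and the desired accuracy. We give no bound on their size, and we make no claim about a device fixed in advance.

Section 2 gives definitions and states the main result. Section 3 derives a recursion for the index. Section 4 lists the genericity properties we use, and Section 5 proves Theorem 1 in three steps. Section 6 treats repeated games. The Appendices contain the remaining proofs.

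### 1.1. An example

Consider the entry game with which PP illustrate their result. Player 1 either chooses *Out*, which pays both players 2, or enters a battle of the sexes. There, coordination pays $(3,1)$ or $(1,3)$ and miscoordination pays nothing. The three equilibria of the subgame give her $3$, $1$ and $3/4$, and have indexes $+1$, $+1$ and $-1$. The index of the *Out* component is the sum of the indexes of the equilibria that deter entry, namely $1-1=0$.

Now toss a public coin after entry, with probability of heads $p\in(1/2,5/9)$. The subgame has nine equilibria, one for each ordered pair of the old ones, and indexes multiply. The six in which heads is followed by payoff $1$ or $3/4$ all deter entry, and their indexes cancel. The other three pay player 1
$$3,\qquad 1+2p>2,\qquad \tfrac34+\tfrac94p<2 .$$
Only the last deters entry, and its index is $-1$. Hence *Out* now has index $-1$ and is hyperstable.

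In general, one lottery must achieve this for all deviations at once. Moreover, the outcomes it produces must not cancel when they serve as punishments at earlier stages.

## 2. Preliminaries

### 2.1. Multistage games and public lotteries

A *multistage game* $G$ has players $i=1,\dots,N$, with $N\ge2$, and stages $t=1,\dots,T$. After a history $h$ of past action profiles, the players simultaneously choose a profile $a$ in a finite set $A(h)=\prod_iA_i(h)$. They observe it and receive $u^h(a)\in\mathbb R^N$. Payoffs are added across stages, and action sets may be singletons. For $w:A(h)\to\mathbb R^N$, we write $u^h+w$ for the one-shot game with continuation payoffs $w$. The restriction of a one-shot game $g$ to a product set $S$ is $g|_S$.

A *lottery* is a probability vector with full support on a finite set of signals. Given lotteries $p=(p^1,\dots,p^T)$, the game $G^p$ is obtained by publicly drawing a signal from $p^t$ before stage $t$, independently of the past. Signals do not affect payoffs, and $p^{T+1}$ denotes the lottery with one signal. The subgame of $G^p$ that starts with the choice of actions after $h$ is $G_h$. It does not depend on the signals already drawn. A strategy profile induces a *play*, which is a distribution over sequences of signals and actions. Its marginal on sequences of actions is the *outcome*.

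Let $y=(y_a)_{a\in A(h)}$, where $y_a$ is an outcome following $ha$. Let $U(y)$ assign to $a$ the expected payoff of $y_a$, and let $\sigma\otimes y$ be the outcome in which the mixed profile $\sigma$ is followed by $y$. The subgame-perfect outcomes under unrestricted public randomization form the compact convex sets
$$E_h=\operatorname{co}\{\sigma\otimes y:\ y_a\in E_{ha}\text{ for all }a,\ \sigma\text{ is an equilibrium of }u^h+U(y)\},\tag{1}$$
where $E_h$ is a single point for terminal $h$. Write $E$ for the set at the empty history. It contains every subgame-perfect outcome of $G$ and of every $G^p$.

### 2.2. Index theory

The index of a union of components of Nash equilibria is its fixed point index under the best-reply correspondence of the normal form. An equilibrium of a one-shot game is *regular* if unused actions are strictly inferior and the indifference conditions on its support have a nonsingular Jacobian. We use the following facts.

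**I.1.** The index of upper hemicontinuous, convex-valued correspondences on polytopes is additive and multiplicative, and has total value 1. It is invariant under admissible homotopies and under close approximation of graphs. For continuous maps it is commutative (McLennan, 2018).

**I.2.** A regular equilibrium with support $S$ is isolated and continues smoothly under payoff perturbations. Its index is $\pm1$ and equals its index in the game restricted to $S$. Almost every one-shot game has only regular equilibria (Harsanyi, 1973).

**I.3.** A component with nonzero index is hyperstable (Govindan and Wilson, 2005) and contains a Mertens-stable set (Demichelis and Ritzberger, 2003). Hyperstable components and Mertens-stable sets contain equilibria with subgame-perfect outcomes (Kohlberg and Mertens, 1986; Mertens, 1989).

### 2.3. Main result

**Definition.** $G$ is *generic* if, for each $h$, the entries of $u^h$ are algebraically independent over the field generated by the payoffs at histories that strictly follow $h$.

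Almost every choice of stage payoffs is generic. This remains true if payoffs are required to depend on $h$ only through the stage. Almost every assignment of terminal payoffs also arises from a generic game: choose algebraically independent payoffs for the earlier stages and adjust those of the last stage.

**Theorem 1.** *Let $G$ be a generic multistage game and let $\varepsilon>0$. There are lotteries $p$ such that every equilibrium component of $G^p$ induces a single outcome, and every outcome in $E$ is within $\varepsilon$ of the outcome of a component with nonzero index.*

By I.3, the hyperstable outcomes and the Mertens-stable outcomes of $G^p$ are then both $\varepsilon$-dense subsets of $E$.

## 3. Signed Laws

A *signed law* on $\mathbb R^d$ is a finitely supported, integer-valued function whose values add up to one. The points of its support are its *atoms*. Products, marginals, convolutions and signed probabilities are defined as for ordinary distributions.

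Call $G^p$ *nondegenerate* if the following holds for every $h$, at any stage $t$. Whenever $w(a)=\sum_kp^{t+1}_kv_{a,k}$, with each $v_{a,k}$ a Nash payoff of $G_{ha}$, the game $u^h+w$ and all its restrictions have only regular equilibria.

A Nash play of $G_h$ consists of a support $S$, Nash plays of $G_{ha}$ for each $a\in S$ and each signal, and a completely mixed equilibrium of the resulting game on $S$. By backward induction, a nondegenerate game therefore has finitely many Nash plays, and each component induces a single one. It also has finitely many subgame-perfect equilibria in behavior strategies.

For a subgame-perfect equilibrium $\beta$, consider at each history of signals and actions the one-shot game formed with the continuation payoffs of $\beta$. Let $\operatorname{sgn}\beta$ be the product, over all these histories, of the index of the profile that $\beta$ prescribes there.

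**Proposition 1.** *In a nondegenerate game, the index of a component is the sum of $\operatorname{sgn}\beta$ over the subgame-perfect equilibria $\beta$ that it contains.*

*Proof.* See Appendix A. ∎

Let $\mu_h(v)$ be the sum of $\operatorname{sgn}\beta$ over the subgame-perfect equilibria of $G_h$ with payoff $v$. Then $\mu_h$ is a signed law on $\mathbb R^N$. Its $i$-th marginal is $\mu_{h,i}$.

Fix $h$ at stage $t$, and write $p_k$ for $p_k^{t+1}$. A *term* $\tau$ at $h$ consists of:

- a product set $S\subseteq A(h)$;
- atoms $v_{a,k}$ of $\mu_{ha}$, one for each $a\in S$ and signal $k$;
- a completely mixed equilibrium $\sigma$ of $u^h|_S+w$, where $w(a)=\sum_kp_kv_{a,k}$.

The payoff of $\tau$ is $(u^h+w)(\sigma)$. For a deviation $b\in A_i(h)\setminus S_i$, define the *threshold*
$$c_{i,b}=(u_i^h+w_i)(\sigma)-u_i^h(b,\sigma_{-i}).\tag{2}$$
Let $F_{i,b}$ be the signed probability that
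$$\sum_{a_{-i}\in S_{-i}}\sigma_{-i}(a_{-i})\sum_kp_k\,\xi_{a_{-i},k}<c_{i,b},\tag{3}$$
where the $\xi_{a_{-i},k}$ are independent with laws $\mu_{h(b,a_{-i}),i}$. The *weight* of $\tau$ is
$$\omega(\tau)=\operatorname{Ind}(\sigma;\,u^h|_S+w)\prod_{a\in S,\,k}\mu_{ha}(v_{a,k})\prod_{i}\prod_{b\notin S_i}F_{i,b}.\tag{4}$$

**Proposition 2.** *In a nondegenerate game, $\mu_h(v)$ is the sum of the weights of the terms with payoff $v$.*

*Proof.* A subgame-perfect equilibrium of $G_h$ consists of a subgame-perfect equilibrium after each $(a,k)$ and an equilibrium $\sigma$ of the resulting one-shot game. Group these equilibria by $\sigma$ and by the continuation payoffs on its support $S$.

By regularity, $\sigma$ is an equilibrium of the full one-shot game if and only if all the strict inequalities (3) hold. Its index is then its index on $S$. Inequalities for different deviations involve disjoint sets of profiles outside $S$, so the signed count factors as in (4). Continuations after the remaining profiles are unrestricted and contribute the factor 1. ∎

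Formula (4) is a recursive, $N$-player counterpart of PP's factorization of the index over included and excluded games. It can also be read as a signed version of the operator of Abreu, Pearce and Stacchetti (1990).

## 4. Genericity Assumptions

We use three properties.

**A.1.** The game $G^p$ is nondegenerate.

**A.2.** For each $h$, distinct Nash payoff vectors of $G_h$ differ in every coordinate.

**A.3.** Let each $w(a)$ be a convex combination, with rational coefficients, of Nash payoffs of $G_{ha}$. Let $\sigma$ be a regular equilibrium of $u^h+w$ with support $S$, and let $b\notin S_i$. Then the threshold (2) is not in the $\mathbb Q$-span of the numbers $\sigma_{-i}(a_{-i})v_i$, where $a_{-i}\in S_{-i}$ and $v$ is a Nash payoff of $G_{h(b,a_{-i})}$.

Call the lotteries *generic* if their probabilities, with one signal omitted from each lottery, are jointly algebraically independent over the field generated by the payoffs of $G$. Given generic later lotteries, the choices of $p^t$ that preserve genericity are dense. Note that A.3 at stage $t$ involves only $p^{t+2},\dots,p^T$.

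**Proposition 3.** *If $G$ and $p$ are generic, then A.1–A.3 hold. Moreover, distinct Nash plays of $G_h$ give every player distinct payoffs.*

*Proof.* See Appendix B. ∎

**Remark.** Genericity matters. In the example of Section 1.1, let player 1's second action in the subgame pay her 1 whatever player 2 does. The three equilibria then give her $3$, $1$ and $1$, so her signed law is the unit mass at 3. *Out* is still subgame perfect, but it has index zero under every generic lottery.

## 5. Proof of Theorem 1

Step 1 is a statement about signed laws on the line. Step 2 uses it to choose one lottery that makes finitely many prescribed weights nonzero. Step 3 applies Step 2 backward from the last stage.

### 5.1. Step 1: Making finitely many signed probabilities nonzero

For a signed law $\rho$ on $\mathbb R$, let $\rho^{[n]}$ be the law of the average of $n$ independent copies.

**Lemma 1.** *Let $\alpha$ and $\alpha'$ be the least and greatest atoms of $\rho$.*

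1. *These are also the least and greatest atoms of $\rho^{[n]}$, and consecutive atoms of $\rho^{[n]}$ are at most $(\alpha'-\alpha)/n$ apart.*
2. *If $q$ is prime, then $\rho^{[q]}\equiv\rho\pmod q$.*

*Proof.* Let $f=\rho^{*n}$. Its extreme atoms are $n\alpha$ and $n\alpha'$, with values $\rho(\alpha)^n$ and $\rho(\alpha')^n$. The operator $(\partial f)(x)=xf(x)$ is a derivation for convolution. Hence $f$ satisfies the classical differential equation for a power,
$$\mathcal Lf:=\rho*\partial f-n\,(\partial\rho)*f=0 .$$
Suppose that two consecutive atoms of $f$ are more than $\alpha'-\alpha$ apart, and split $f=f_-+f_+$ at this gap. Then $\mathcal Lf_-$ and $\mathcal Lf_+$ have disjoint supports, so $\mathcal Lf_+=0$. But if $z$ is the least point in the support of $f_+$, then
$$(\mathcal Lf_+)(z+\alpha)=\rho(\alpha)f(z)(z-n\alpha)\ne0 .$$
This proves (1).

For (2), expand $\rho^{*q}$ by the multinomial theorem. All mixed coefficients are divisible by $q$, and $\rho(x)^q\equiv\rho(x)$. ∎

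For a lottery $r$ with $K$ signals, define
$$F(\rho,c,r)=\sum_{x\in(\operatorname{supp}\rho)^K:\ r\cdot x<c}\ \prod_{k}\rho(x_k).$$

**Lemma 2.** *Let $\rho_1,\dots,\rho_J$ be signed laws on $\mathbb R$. Suppose that each $c_j$ exceeds the least atom of $\rho_j$ and is not in the $\mathbb Q$-span of the atoms of $\rho_j$. Then there is a lottery $r$, with rational probabilities and at least two signals, such that $F(\rho_j,c_j,r)\neq0$ for all $j$.*

*Proof.* We use induction on $J$, starting from a fair coin when $J=0$. Suppose that $r$ has $K$ signals and works for $j<J$. Write $(\rho,c)=(\rho_J,c_J)$, and let $\alpha,\alpha'$ be the extreme atoms of $\rho$. If $c>\alpha'$, then $F(\rho,c,r)=1$. So assume $\alpha<c<\alpha'$.

Since $r$ is rational, $r\cdot x\neq c_j$ for every vector $x$ of atoms of $\rho_j$. Hence there is $\epsilon>0$ such that
$$F(\rho_j,c_j,r')=F(\rho_j,c_j,r)\qquad(j<J)\tag{5}$$
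for every lottery $r'$ on $K$ or more signals whose $\ell^1$-distance from $r$, padded with zeros, is less than $\epsilon$. Indeed, the first $K$ coordinates of $x$ then decide the inequality, and summing over the others gives the factor 1.

Choose a nonconstant $z\in[\alpha,\alpha']^K$ with $r\cdot z=c$. There are lotteries $r^\pm$ on $K$ signals, within $\epsilon$ of $r$, such that $r^-\cdot z<c<r^+\cdot z$. Take a prime $q$ larger than $|F(\rho_j,c_j,r)|$ for every $j<J$, and let $Y$ be the set of atoms of $\rho^{[q]}$. By Lemma 1(1), if $q$ is large enough there is $x\in Y^K$ with $r^-\cdot x<c<r^+\cdot x$. Append to $x$ a further $|Y|$ coordinates that list all elements of $Y$.

Let $P$ be the set of lotteries on $K+|Y|$ signals within $\epsilon$ of $r$. It is convex and relatively open, and $r'\cdot x-c$ takes both signs on it. Thus the hyperplane $\Pi_x=\{r':r'\cdot x=c\}$ cuts $P$.

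No other $x'\in Y^{K+|Y|}$ defines the same hyperplane. To see this, note that $\Pi_{x'}=\Pi_x$ implies $x'_k-c=\lambda(x_k-c)$ for all $k$ and some $\lambda$. Multiplication by $\lambda$ then maps the finite set $Y-c$, which does not contain zero, into itself. So $\lambda=\pm1$. The value $-1$ would give $2c\in Y+Y$, contrary to the hypothesis on $c$. Hence $x'=x$.

It follows that $F(\rho^{[q]},c,\cdot)$ jumps by $\pm\prod_k\rho^{[q]}(x_k)\neq0$ across a point of $\Pi_x\cap P$ that lies on no other such hyperplane. It is therefore nonzero on an open subset of $P$. Choose a rational $r'$ in that subset.

Let $r''$ split each signal of $r'$ into $q$ equally likely signals. Then $F(\rho_j,c_j,r'')=F(\rho_j^{[q]},c_j,r')$ for all $j$. For $j=J$ this is nonzero by construction. For $j<J$, Lemma 1(2) and (5) show that it is congruent modulo $q$ to $F(\rho_j,c_j,r)$, which is not divisible by $q$. ∎

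### 5.2. Step 2: From regular equilibria to terms with nonzero weight

Fix a stage $t$, the lotteries $p^{t+2},\dots,p^T$, and an integer $L$. A *plan* consists of:

- a history $h$ at stage $t$;
- atoms $v_{a,l}$ of $\mu_{ha}$, for $a\in A(h)$ and $l=1,\dots,L$;
- a regular equilibrium $\sigma$ of $u^h+w$, where $w(a)=\frac1L\sum_lv_{a,l}$.

**Lemma 3.** *Suppose that A.1 and A.2 hold in the continuation games and that A.3 holds at stage $t$. Given finitely many plans, there is a lottery $r$ with the following property. Let $p^{t+1}$ be any lottery on pairs $(l,k)$ sufficiently close to $(r_k/L)_{l,k}$. Then each plan gives a term with nonzero weight, in which $v_{a,(l,k)}=v_{a,l}$ and the first-stage profile is the nearby continuation of $\sigma$.*

*Proof.* For each plan and each deviation $b\notin S_i$, let $\rho$ be the signed law of
$$\sum_{a_{-i}\in S_{-i}}\sigma_{-i}(a_{-i})\,\frac1L\sum_l\xi_{a_{-i},l},$$
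where the $\xi_{a_{-i},l}$ are independent with laws $\mu_{h(b,a_{-i}),i}$.

The least atom of $\rho$ is attained by giving every $\xi$ its least value. By A.2, the $i$-th coordinate of $v_{a,l}$ is an atom of $\mu_{ha,i}$. So the least atom of $\rho$ is at most $w_i(b,\sigma_{-i})$. This is less than $c_{i,b}$, because $b$ is strictly inferior. By A.3, all the pairs $(\rho,c_{i,b})$ satisfy the hypotheses of Lemma 2. Let $r$ be the lottery that it provides.

At $p^{t+1}=(r_k/L)$ we have $F_{i,b}=F(\rho,c_{i,b},r)\ne0$. The other factors in (4) are also nonzero. Moreover, by A.3 and the rationality of $r$, no realization of the left side of (3) equals $c_{i,b}$. Since $\sigma$ continues smoothly, all factors in (4) are unchanged when $p^{t+1}$ moves slightly. ∎

### 5.3. Step 3: Backward induction

The recursion (1) allows irregular equilibria. The next two lemmas show that they are not needed. We regard a mixed profile as a distribution on action profiles.

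**Lemma 4.** *Let $\sigma$ be an equilibrium of a one-shot game $g$ with profile set $A$, and let $\lambda$ be a linear functional on $\mathbb R^A$. There are games $g^n\to g$ with regular equilibria $\sigma^n$ such that $\lim\lambda(\sigma^n)\ge\lambda(\sigma)$.*

**Lemma 5.** *If $G$ is generic, then $E_h$ is the closed convex hull of the outcomes $\sigma\otimes y$ in (1) for which $\sigma$ is regular.*

*Proofs.* See Appendix C. ∎

Let $G$ and the lotteries be generic. By Proposition 3, each atom of $\mu_h$ is the payoff of a unique Nash play. Let $Y_h$ be the set of outcomes of these plays.

**Claim.** *For every stage $t$ and every $\varepsilon>0$, there are generic lotteries $p^{t+1},\dots,p^T$ such that, for all $h$ at stage $t$, every point of $E_h$ is within $\varepsilon$ of $\operatorname{co}Y_h$.*

*Proof.* At the last stage, $Y_h$ consists of all equilibria of $u^h$, so the claim holds. Suppose that it holds at stage $t+1$.

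By Lemma 5, choose for each $h$ finitely many pairs $(\sigma,y)$, with $\sigma$ regular, whose outcomes have a convex hull that is $\varepsilon/2$-dense in $E_h$. By regularity there is $\varepsilon'>0$ such that, if $y'$ is within $2\varepsilon'$ of one of these $y$, then $u^h+U(y')$ has a regular equilibrium $\sigma'$ with $\sigma'\otimes y'$ within $\varepsilon/4$ of $\sigma\otimes y$.

Apply the claim at stage $t+1$ with $\varepsilon'$. For a large common $L$, each $y_a$ is within $2\varepsilon'$ of an average $y'_a$ of $L$ elements of $Y_{ha}$. This defines finitely many plans. Lemma 3 gives a generic $p^{t+1}$ and, for each plan, a term with nonzero weight whose outcome is within $\varepsilon/4$ of $\sigma'\otimes y'$.

A term with nonzero weight is realized by a subgame-perfect equilibrium, and distinct terms describe distinct plays. By Proposition 3, such terms have distinct payoffs. There is thus no cancellation in Proposition 2, and the outcomes just constructed belong to $Y_h$. ∎

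To finish, apply the Claim at $t=1$ with $\varepsilon/2$. Take $p^1$ generic and nearly uniform on sufficiently many signals. Every point of $E$ is then within $\varepsilon$ of an outcome $\sum_kp^1_ky_k$, where $y_k$ is the outcome associated with an atom $v_k$ of $\mu_\emptyset$.

By Proposition 1, the equilibria of $G^p$ that yield $v_k$ after each initial signal $k$ form a union of components with total index $\prod_k\mu_\emptyset(v_k)\neq0$. One of these components has nonzero index, and it induces the required outcome. By A.1, every component induces a single outcome. This proves Theorem 1. ∎

## 6. Applications

Given stage games $u^1,\dots,u^T$ on a common set $A$ and a discount factor $\delta$, consider the multistage game with payoff $\delta^{t-1}u^t$ at stage $t$. Put $s_n=1+\delta+\dots+\delta^{n-1}$, so that average payoffs are total payoffs divided by $s_T$. Distances between stage games are in the supremum norm.

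### 6.1. A folk theorem

Let $V^*$ be the set of feasible payoffs of a stage game $u$ that give each player $i$ at least her mixed minmax value $\underline v_i$.

**Theorem 2.** *Let $u$ have algebraically independent payoffs, at least two actions for each player, and more than one equilibrium. For every $\varepsilon>0$ there are $T_0$ and $\eta>0$ with the following property. Let $T\ge T_0$ and $\delta\in(1-\eta,1]$, and suppose that one of these conditions holds:*

*(a) $N=2$, $u^t=u$ for all $t$, and $\delta$ is transcendental over $\mathbb Q(u)$.*

*(b) $N$ is arbitrary, every $u^t$ is within $\eta$ of $u$, and the resulting multistage game is generic.*

*Then there are lotteries under which every point of $V^*$ is within $\varepsilon$ of the average payoff of a component that has nonzero index and induces a single outcome.*

Condition (a) excludes only countably many discount factors. The genericity in (b) holds for almost every sequence $(u^t)$ near $u$. Multiplicity of stage equilibria is necessary already for the subgame-perfect folk theorem.

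The proof needs a folk theorem built from regular equilibria. Let $W_{T+1}=\{0\}$ and
$$W_t=\overline{\operatorname{co}}\{(u^t+w)(\sigma):\ w(a)\in\delta W_{t+1}\text{ for all }a,\ \sigma\text{ is a regular equilibrium of }u^t+w\}.$$

**Lemma 6.** *Let $u$ be as in Theorem 2 and let $\varepsilon>0$. There are $T_0$ and $\eta>0$ such that every point of $V^*$ is within $\varepsilon$ of $W_1/s_T$ whenever $T\ge T_0$, $\delta\in(1-\eta,1]$, and every $u^t$ is within $\eta$ of $u$.*

Exact repetition is not generic in the sense of Section 2.3, so case (a) also needs a substitute for Proposition 3. In a repeated game, all profiles are followed by the same signed law. Call a term *full* if every assignment of its atoms to the profiles in $S$ occurs as $(v_{a,k})_{a\in S}$ for some signal $k$.

**Lemma 7.** *In case (a), with generic lotteries, A.1–A.3 hold. Moreover, no other term has the same payoff as a full term.*

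*Proofs.* See Appendix D. ∎

*Proof of Theorem 2.* Every point of $W_1$ is the payoff of an outcome in $E$. Thus (b) follows from Lemma 6 and Theorem 1.

For (a), measure payoffs from period $t$ in that period's units, and write $\mu_t$ for their signed law. We show by backward induction that generic lotteries can bring every point of $W_t$ arbitrarily close to the convex hull of the atoms of $\mu_t$. This is immediate for $t=T$.

For the induction step, choose finitely many regular pairs $(\sigma,w)$ whose payoffs have a convex hull that approximates $W_t$. By the induction hypothesis, each $w(a)$ can be approximated by an average of $L$ discounted atoms of $\mu_{t+1}$. By taking $L$ large, we can also arrange that every assignment of these atoms to $A$ occurs for some $l$. Regularity then gives nearby plans.

Lemma 3 turns these plans into full terms with nonzero weight. By Lemma 7 and Proposition 2, their payoffs are atoms of $\mu_t$. This completes the induction. Choose $p^1$ as at the end of Section 5.3 and apply Lemma 6. ∎

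### 6.2. Failure of the folk theorem without lotteries

Consider the following game.

| | $H$ | $L$ | $C$ |
|---|---|---|---|
| $H$ | $2,2$ | $0,0$ | $14,-4$ |
| $L$ | $0,0$ | $1,1$ | $14,-4$ |
| $C$ | $-4,14$ | $-4,14$ | $10,10$ |

Let $u^*$ be the stage game in which player 1 chooses a row together with an amount $x\in\{0,0.1,\dots,2\}$ that is subtracted from her payoff. Both are observed at the end of the period. We also write $H$ for her action $(H,0)$. The game has three regular equilibria, paying each player $2$, $1$ and $2/3$. Its set $V^*$ contains $(2/3,2/3)$ and $(10,10)$.

A closed set of equilibria is *robust to trembles* if the following holds uniformly over completely mixed strategies $\tau_i$. When each strategy $s_i$ is replaced by $(1-\zeta_i)s_i+\zeta_i\tau_i$, the perturbed game has an equilibrium whose distance from the set tends to zero with the $\zeta_i$. Kohlberg–Mertens stable sets, Mertens-stable sets and hyperstable components all have this property.

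**Theorem 3.** *Let $\eta=10^{-3}$, $T\ge2$ and $\delta\in[1-\eta,1]$, and let every $u^t$ be within $\eta$ of $u^*$. In the game without lotteries, every closed set of equilibria that is robust to trembles contains an equilibrium in which $(H,H)$ is played with probability one in periods $2,\dots,T$.*

In particular, take $u$ near $u^*$ and $\delta$ as in Theorem 2(a). By Lemma 7, every component induces a single outcome. Without lotteries, all stable average payoffs are therefore close to $(2,2)$ when $T$ is large. With lotteries, they approximate all of $V^*$.

The proof combines money burning (van Damme, 1989; Ben-Porath and Dekel, 1992) with trembles that act as commitment types, in the spirit of Aumann and Sorin (1989).

*Proof.* Let $\tau_i^\zeta$ play $H$ with probability $1-\zeta$ and otherwise randomize uniformly, independently at every history. Take equilibria $\sigma^\zeta$ of the games perturbed by $\zeta_i=\zeta$ and $\tau_i^\zeta$, converging along a sequence $\zeta\to0$ to a point $\sigma$ of the given set. We may assume that the behavior strategies equivalent to $(1-\zeta)\sigma^\zeta+\zeta\tau^\zeta$ converge to some $\beta$. Then $\beta$ and $\sigma$ have the same outcome.

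Let $V_i(h)$ be player $i$'s best-reply value against $\beta_{-i}$ after $h$, in current units. Call an action *optimal* at $h$ if it begins such a best reply. For small $\zeta$, an action that is not optimal is taken at $h$ only through the tremble. Consequently:

(i) every action other than $H$ in the support of $\beta_i(h)$ is optimal, and at the initial history every action in the support is optimal;

(ii) after player 1 takes an action that is not optimal, $\beta_1$ prescribes $H$ at all later histories.

Let $D_i(h)$ be $i$'s payoff from $(H,H)$ in all remaining periods, minus $V_i(h)$. We prove by backward induction that every history is of one of two kinds.

- *Good:* $D(h)=0$, and either $h$ is terminal, or $\beta(h)=(H,H)$ and the resulting successor is good.
- *Bad:* $\beta_1(h)\ne H$, $D_1(h)\in[0.95,1.4]$ and $D_2(h)\in[0,2.1]$.

Suppose that this holds for the successors of $h$. Let $g$ be the current stage game and put $\theta=\beta_2(h)$. Playing $C$ loses at least $4-2\eta$ relative to $H$, so it is never optimal for either player. Hence $\theta$ is supported on $\{H,L\}$. Let $\theta'$ be the smaller of its two probabilities.

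For an action $s$ of player 1, put
$$d(s)=\delta\sum_{a_2}\theta(a_2)D_1(h(s,a_2)),\qquad v_1=\max_s\,[g_1(s,\theta)-d(s)].$$
Thus $D_1(h)=g_1(H,H)-v_1$. Define $v_2$ analogously. If $s$ is not optimal, its successors are good by (ii), so $d(s)=0$. Therefore
$$d(s)=\max\{g_1(s,\theta)-v_1,\,0\}\quad\text{for every }s .$$
Since $d\le1.4$, raising $x$ within a fixed row brings $d$ down to zero in steps of at most $0.102$. This gives:

(iii) if $d$ takes no value in $(\alpha,\alpha')$, where $\alpha\geq0$ and $\alpha'-\alpha>0.102$, then $d\le\alpha$ everywhere.

*Case 1: $\theta'\ge1/8$.* A positive value of $d$ is at least $0.9/8>0.102$. By (iii), $d=0$, so all successors $(s,H)$ and $(s,L)$ are good. By (i), $L$ is optimal for player 2. Hence $\beta_1(h)$ puts weight on row $L$, and some action in that row is optimal for player 1. It follows that $v_1\in[2/3-\eta,1+\eta]$ and $v_2\in[-\eta,1+\eta]$. So $h$ is bad.

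*Case 2: $\theta'<1/8$.* Let $a^*$ be the likelier column. If the successor $(s,a^*)$ is good, then $d(s)\le1.4\theta'<0.175$. Otherwise $d(s)\ge0.9\cdot7/8$. By (iii), $d<0.175$ everywhere and every successor $(s,a^*)$ is good. Row $a^*$ has a current advantage of at least $5/8-2\eta$, so all optimal actions of player 1 lie in that row.

If $a^*=H$, then $\beta_1(h)$ is supported on row $H$, and $L$ is not optimal for player 2. Hence $\theta=H$, $d=0$, and only $(H,0)$ is optimal for player 1. So $h$ is good.

If $a^*=L$, then $v_1\in[0.7-\eta,1+\eta]$. Since $L$ is optimal for player 2, $v_2\in[-\eta,1+\eta]$. Action $H$ is not optimal for player 1, so the successor $(H,H)$ is good by (ii). If $\beta_1(h)$ were $H$, player 2 would then strictly prefer $H$ to $L$. Thus $\beta_1(h)\neq H$, and $h$ is bad. This completes the induction.

Now let $h$ be the initial history. In Case 1, and in Case 2 with $a^*=H$, all successors reached are good. In the remaining case, (i) implies that player 1 uses only row $L$. Then $H$ is not optimal for player 2, so $\theta=L$, and again all successors reached are good. From a good history on, $(H,H)$ is played forever. ∎

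## Appendix A. Proof of Proposition 1

Let $B$ and $\Sigma$ be the sets of behavior and mixed strategy profiles. Let $\kappa:B\to\Sigma$ randomize independently across histories. On the interior of $\Sigma$, let $\pi$ assign to each profile the equivalent behavior profile. Then $\pi$ is continuous, and $\pi\kappa$ is the identity on the interior of $B$.

For $\beta\in B$ and a history $e$ of signals and actions at which the players move, define a one-shot game $g^e(\beta)$. In it, player $i$ receives her stage payoff plus her expected best-reply value against $\beta_{-i}$ in the continuation. This game is continuous in $\beta$ and depends only on behavior strictly after $e$. Put
$$\Phi(\beta)=\prod_e\operatorname{BR}^{g^e(\beta)}(\beta(e)).$$
This correspondence is upper hemicontinuous and convex valued. By dynamic programming, if $\beta'\in\Phi(\beta)$, then $\beta_i'$ is a best reply to $\beta_{-i}$ in every subgame. The fixed points of $\Phi$ are the subgame-perfect equilibria.

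Let $O\subseteq\Sigma$ be an open neighborhood of the given component whose closure contains no other equilibria. Choose a continuous $\phi:B\to\operatorname{int}B$ whose graph is close to that of $\Phi$. Fix an interior $\sigma^0$ and put $\pi_\epsilon(\sigma)=\pi((1-\epsilon)\sigma+\epsilon\sigma^0)$.

Then $\kappa\phi\pi_\epsilon(\sigma)$ is an approximate best reply to $\sigma$. The error tends to zero, uniformly in $\sigma$, as $\epsilon\to0$ and the graph of $\phi$ approaches that of $\Phi$. The index of the component is therefore
$$\operatorname{Ind}(\kappa\phi\pi_\epsilon,O)=\operatorname{Ind}\big(\pi_\epsilon\kappa\phi,(\kappa\phi)^{-1}(O)\big),$$
where the equality is commutativity.

For fixed $\phi$, the maps $\pi_\epsilon\kappa\phi$ converge uniformly to $\phi$ as $\epsilon\to0$. Fixed points of $\phi$ are close to subgame-perfect equilibria, so $\kappa$ maps none of them to the boundary of $O$. Moreover, $\phi$ has the same fixed points in $(\kappa\phi)^{-1}(O)$ as in $\kappa^{-1}(O)$. The index thus equals
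$$\operatorname{Ind}(\phi,\kappa^{-1}(O))=\operatorname{Ind}(\Phi,\kappa^{-1}(O)).$$

It remains to compute the index of $\Phi$ at a subgame-perfect equilibrium $\beta^*$. Choose a product neighborhood whose closed factor at $e$ contains no equilibrium of $g^e(\beta^*)$ other than $\beta^*(e)$. Deform $\Phi$ by replacing $g^e(\beta)$ with $(1-s)g^e(\beta)+sg^e(\beta^*)$, for $s\in[0,1]$. By backward induction, $\beta^*$ is the only fixed point in the closed neighborhood for every $s$. At $s=1$ we have a product of best-reply correspondences, whose index is $\operatorname{sgn}\beta^*$. ∎

## Appendix B. Proof of Proposition 3

We use the following consequence of quantifier elimination (Bochnak, Coste and Roy, 1998).

**(P)** If a semi-algebraic set defined over a field $\mathbb F\subset\mathbb R$ contains a point whose coordinates are algebraically independent over $\mathbb F$, then it contains a neighborhood of that point.

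Indeed, the set is described by the signs of finitely many nonzero polynomials over $\mathbb F$, none of which vanishes at the point.

Fix $h$ and write $u=u^h$. Let $\mathbb F$ consist of the real numbers algebraic over the field generated by the later payoffs and lotteries. The entries of $u$ are algebraically independent over $\mathbb F$. We argue by backward induction, assuming that the Nash payoffs of each $G_{ha}$ are algebraic over the payoffs and lotteries of that subgame.

*Proof of A.1 and A.3.* If $w$ has entries in $\mathbb F$, the entries of $g=u+w$ are algebraically independent over $\mathbb F$. By I.2 and (P), $g$ and all its restrictions have only regular equilibria. This gives A.1.

A completely mixed equilibrium $\sigma$ of $g|_S$ is isolated, so it is algebraic over the field generated by the entries of $g|_S$. This continues the induction on algebraicity. It also gives A.3. The numbers listed there are algebraic over $\mathbb F(u|_S)$, whereas $c_{i,b}$ is transcendental over that field, because it involves the further entries $u_i(b,a_{-i})$.

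*An independence property.* Let $d=\sum_i(|S_i|-1)$. The indifference conditions are $d$ independent linear equations in the entries of $g|_S$, with coefficients in $\mathbb F(\sigma)$. Since those entries are algebraically independent over $\mathbb F$, the field $\mathbb F(\sigma)$ has transcendence degree $d$ over $\mathbb F$. So the free coordinates of $\sigma$ are algebraically independent. In particular, the numbers $\sigma_{-i}(a_{-i})$, $a_{-i}\in S_{-i}$, are linearly independent over $\mathbb F$.

*Distinct plays have distinct payoffs.* Suppose that two Nash plays of $G_h$ give player $i$ the same payoff. Let their first-stage data be $(S,\sigma,w)$ and $(S',\sigma',w')$. Holding $w$ and $w'$ fixed, both equilibria continue to semi-algebraic functions of the stage game near $u$, defined over $\mathbb F$. By (P), player $i$'s two payoffs agree throughout a neighborhood of $u$.

Adding a small function $\psi(a_{-i})$ to $u_i$ leaves both equilibria unchanged. It changes the two payoffs by $\psi(\sigma_{-i})$ and $\psi(\sigma'_{-i})$. Hence $\sigma_{-i}=\sigma'_{-i}$.

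If $b\in S_i'\setminus S_i$, the common payoff equals $(u_i+w_i')(b,\sigma_{-i})$. This is impossible, since the first payoff is algebraic over $\mathbb F(u|_S)$ and this expression is not. By symmetry, $S=S'$.

For each $a_i\in S_i$ we now have $(w_i-w_i')(a_i,\sigma_{-i})=0$. The independence property gives $w_i=w_i'$ on $S$. The probabilities of the next lottery are linearly independent over the field generated by the continuation payoffs. Thus player $i$'s continuation payoffs agree after every $a\in S$ and every signal. By induction, the continuation plays agree, and so $w=w'$ on $S$.

Finally, if $\sigma_i\neq\sigma_i'$, the segment between $\sigma$ and $\sigma'$ consists of equilibria of $g|_S$, contrary to regularity. The two plays therefore coincide. This also proves A.2. ∎

## Appendix C. Proofs of Lemmas 4 and 5

*Proof of Lemma 4.* We may replace $\sigma$ by an extreme point of the convex hull of the equilibrium distributions that maximizes $\lambda$. This point is itself an equilibrium. Let $S_i$ be its supports and $B_i$ the sets of pure best replies. Then
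$$|S_i|-1\le\sum_{j\ne i}(|B_j|-1)\quad\text{for every }i .$$
Otherwise we could move $\sigma_i$ in two opposite directions within its face while keeping each opponent $j$ indifferent over $B_j$. The resulting profiles would be equilibria, contradicting extremality.

We can therefore choose $S_i\subseteq S_i'\subseteq B_i$ so that the numbers $d_i=|S'_i|-1$ satisfy $d_i\le\sum_{j\neq i}d_j$ for all $i$. Indeed, $S$ violates this condition for at most one player, and in that case we enlarge the other supports until equality holds. (This is the familiar condition for regular completely mixed equilibria; see McKelvey and McLennan, 1997.)

Take $\tau$ arbitrarily close to $\sigma$ with support $S'$. Add small constants, depending only on a player's own action, so that the pure best replies to $\tau$ are exactly the sets $S_i'$. Let $\mathcal J$ be the Jacobian of the $d=\sum_id_i$ indifference conditions at $\tau$. If $d=0$, we are done.

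Otherwise, arrange the $d$ coordinates in consecutive blocks of sizes $d_i$. Let $M$ be the matrix of the cyclic shift by $\max_id_i\le d/2$. It is nonsingular and its diagonal blocks are zero. Hence, with $z$ denoting the free coordinates of a profile on $S'$, the map $M(z-z(\tau))$ is the vector of payoff differences of some game. We can choose that game so that every action earns zero against $\tau$.

Adding $s$ times this game preserves the best replies to $\tau$ and changes the Jacobian to $\mathcal J+sM$. This matrix is nonsingular for all sufficiently small $s\neq0$. ∎

*Proof of Lemma 5.* Let $\mathbb F$ be generated by the payoffs that strictly follow $h$. By (1) and Carathéodory's theorem, the sets $E_{ha}$ are semi-algebraic over $\mathbb F$. For a linear functional $\lambda$ on outcomes with rational coefficients, define
$$\varphi(g)=\sup\{\lambda(\sigma\otimes y):\ y_a\in E_{ha},\ \sigma\text{ is a regular equilibrium of }g+U(y)\}.$$
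This function is semi-algebraic over $\mathbb F$ and finite almost everywhere. It is therefore finite and continuous outside a lower-dimensional semi-algebraic set defined over $\mathbb F$. By (P), it is finite and continuous at $u^h$.

For any pair $(\sigma,y)$ in (1), Lemma 4 gives games $g^n\to u^h$ with
$$\lambda(\sigma\otimes y)\le\limsup_n\varphi(g^n)=\varphi(u^h).$$
The two compact convex sets in the statement thus have the same support function in all rational directions, and they coincide. ∎

## Appendix D. Proofs of Lemmas 6 and 7

*Proof of Lemma 6.* By I.2 and Proposition 3, $u$ has two regular equilibria that give every player different payoffs. The midpoint of these payoffs is strictly individually rational, and the feasible set has full dimension. So the interior of $V^*$ is dense in $V^*$. By compactness, it suffices to approximate one interior point $v$. Let $D$ be a closed ball with center $v$ and radius $r$, contained in the interior of $V^*$.

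*Enlarging a ball.* We adapt the argument of Fudenberg, Levine and Maskin (1994). For each unit vector $\lambda$, there are $w$ and an equilibrium $\sigma$ of $u+w$ such that
$$\lambda\cdot w(a)=0\ \text{ for all }a,\qquad\lambda\cdot(u+w)(\sigma)>\max_{x\in D}\lambda\cdot x .$$
If $\lambda$ has at least two nonzero coordinates, take a pure profile maximizing $\lambda\cdot u$. Let $w$ vanish there, and deter each unilateral deviation by a vector orthogonal to $\lambda$. If $\lambda$ is plus or minus the $i$-th coordinate vector, put $w_i=0$ and $w_j=-u_j$ for $j\ne i$. Then use, respectively, a maximizer of $u_i$, or a minmax profile against $i$ together with her best reply.

Subtract a small multiple of $\lambda$ from $w$ and apply Lemma 4. We may then take $\sigma$ regular and $\lambda\cdot w(a)<0$ for all $a$, keeping the second inequality. By compactness, finitely many pairs $(\sigma,w)$ serve all $\lambda$, with $\lambda\cdot w(a)\le-2\kappa$ for some $\kappa>0$.

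Put $w'=w+u-u^t$, so that $u^t+w'=u+w$. For small $\eta$, the vectors $w'(a)$ are uniformly bounded and satisfy $\lambda\cdot w'(a)\le-\kappa$. There is thus $s^*$ such that, for all $s\ge s^*$,
$$2sr\,\lambda\cdot w'(a)+|w'(a)|^2\le0,\quad\text{that is,}\quad s(v+r\lambda)+w'(a)\in sD .$$
Using these vectors as continuation payoffs and comparing support functions, we obtain, for any $z'$ and $s\geq s^*$,
$$\delta W_{t+1}\supseteq z'+sD\quad\Longrightarrow\quad W_t\supseteq z'+(s+1)D.\tag{6}$$

*Creating a ball.* For small $\eta$, the two equilibria continue to every $u^t$, and $D\subseteq\operatorname{co}u^t(A)$. Let $y_t,y_t'\in W_t$ be the payoffs from repeating the first or the second equilibrium from period $t$ on. There is $\gamma>0$ such that $|y_{t,i}-y'_{t,i}|\ge2\gamma s_{T-t+1}$ for every $i$. Let $M$ bound all stage payoffs in absolute value.

Fix an integer $k>s^*$, and then an integer $m$ with $\gamma m>2(k+1)M$. Reduce $\eta$ so that
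$$\delta s_k\ge s^*,\qquad\delta(\delta^k\gamma s_m-2kM)>2M .$$
Let $z$ be the midpoint of $y_{T-m+1}$ and $y'_{T-m+1}$. We claim that
$$W_{T-m-n+1}\supseteq\delta^nz+s_nD\qquad(0\le n\le T-m).\tag{7}$$
This holds for $n=0$, where $s_0=0$. Suppose that it holds for some $n<k$, and put $t=T-m-n$. Every $x\in\delta^nz+s_nD$ satisfies
$$x_i-\min\{y_{t+1,i},y'_{t+1,i}\}\ge\delta^k\gamma s_m-2kM .$$
Thus any pure profile $a$ is a strict equilibrium when it is followed by $\delta x$ and each unilateral deviation is followed by the worse, for the deviator, of $\delta y_{t+1}$ and $\delta y'_{t+1}$. So $u^t(a)+\delta x\in W_t$ for all $a$, and convexity gives (7) for $n+1$. For $n\ge k$, the induction step is (6).

At $n=T-m$, (7) gives a point of $W_1$ within $2Mm$ of $s_Tv$ in each coordinate. Finally, $s_T$ is arbitrarily large when $T$ is large and $\delta$ is close to one. ∎

*Proof of Lemma 7.* Measure payoffs in current units. Consider rational functions over $\mathbb Q$ of a matrix indexed by $A$, the discount factor, and the free lottery probabilities. Let $\mathcal O$ be the ring of those whose denominator does not vanish identically at $\delta=0$. Since $(u,\delta,p)$ are algebraically independent, equalities between values of such functions are formal identities.

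*Proof of A.1–A.3.* We show by induction that every Nash payoff has the form $(R(u_1),R(u_2))$ for a single $R\in\mathcal O$, suppressing the other arguments. Suppose that this holds in the continuation, and let $g=u+w$ be as in A.1 or A.3. The entries of $w_i$ belong to $\delta\mathcal O$.

A nonzero polynomial over $\mathbb Q$ in the entries of $g$ reduces, at $\delta=0$, to the same polynomial in the entries of $u$. It is therefore nonzero. By I.2 and (P), $g$ and its restrictions have only regular equilibria, which gives A.1.

A regular equilibrium of a bimatrix game has a square support $S$. Let $M=g_i|_S$, with rows indexed by $i$'s actions. The opponent's strategy and player $i$'s payoff are
$$\sigma_{-i}=\frac{\operatorname{adj}(M)\mathbf 1}{\mathbf 1^\top\operatorname{adj}(M)\mathbf 1},\qquad f(M)=\frac{\det M}{\mathbf 1^\top\operatorname{adj}(M)\mathbf 1}=\frac1{\mathbf 1^\top M^{-1}\mathbf 1}.$$
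Both are given by elements of $\mathcal O$, and $f(M^\top)=f(M)$. This completes the induction. Either coordinate of a Nash payoff determines $R$, and so determines the other coordinate. Hence A.2 holds.

The numbers listed in A.3 vanish at $\delta=0$. The threshold does not, since its value at $\delta=0$ depends on the entries $u_i(b,\cdot)$. This proves A.3.

*Full terms.* We first note that
$$f\text{ is not constant along any direction }Z\ne0.\tag{8}$$
Indeed, its derivative in direction $Z$ is $f(M)^2\,\mathbf 1^\top M^{-1}ZM^{-1}\mathbf 1$. The vectors $\mathbf 1^\top M^{-1}$ and $M^{-1}\mathbf 1$ range over a dense set of pairs with equal coordinate sums. After rescaling, these pairs are dense among all pairs, so the derivative vanishes identically only if $Z=0$.

Suppose that a full term with support $S$ has the same payoff as a term with support $S'$. Setting $\delta=0$ gives $f(u_1|_S)=f(u_1|_{S'})$. By (8), $f$ depends on every entry, so $S=S'$.

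Let $Y$ be the set of first coordinates of the discounted continuation atoms. By A.2, these coordinates identify the atoms. If $|Y|=1$, the two terms coincide. Otherwise, let $M_k$ and $M_k'$ be player 1's payoff matrices on $S$ when the two terms' continuations for signal $k$ are used. These matrices belong to the finite set $\mathcal M=u_1|_S+Y^S$. By fullness, the $M_k$ exhaust $\mathcal M$.

Define linear maps $\Lambda x=\sum_kx_kM_k$ and $\Lambda'x=\sum_kx_kM_k'$. The map $\Lambda$ is onto $\mathbb R^S$. The rational functions $f\circ\Lambda$ and $f\circ\Lambda'$ agree at the generic lottery. They therefore agree on the affine hull of the simplex and, by homogeneity, identically.

If $\Lambda'x=0$, then $f$ is constant in direction $\Lambda x$, so $\Lambda x=0$ by (8). Comparing dimensions shows that the two kernels are equal. Hence $\Lambda'=\phi\Lambda$ for an invertible linear map $\phi$ with $f\circ\phi=f$.

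Since $\phi M_k=M_k'$, the map $\phi$ permutes $\mathcal M$. It therefore maps the cube $\operatorname{co}\mathcal M$ onto itself, so it fixes the center of the cube and permutes coordinates up to sign. Let $J$ be the all-ones matrix. From $f(M+sJ)=f(M)+s$ and $f\circ\phi=f$, we see that $f$ is constant in direction $\phi J-J$. By (8), $\phi J=J$, so $\phi$ is a permutation of coordinates.

The center of the cube is $u_1|_S$ plus a multiple of $J$, and its entries are distinct. Thus $\phi$ is the identity, and the two terms have the same continuation atoms. These atoms and $S$ determine $\sigma$, so the terms coincide. ∎

## References

Abreu, D., D. Pearce and E. Stacchetti (1990). Toward a theory of discounted repeated games with imperfect monitoring. *Econometrica* 58, 1041–1063.

Aumann, R. and S. Sorin (1989). Cooperation and bounded recall. *Games and Economic Behavior* 1, 5–39.

Ben-Porath, E. and E. Dekel (1992). Signaling future actions and the potential for sacrifice. *Journal of Economic Theory* 57, 36–51.

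Benoît, J.-P. and V. Krishna (1985). Finitely repeated games. *Econometrica* 53, 905–922.

Bochnak, J., M. Coste and M.-F. Roy (1998). *Real Algebraic Geometry*. Springer.

Demichelis, S. and K. Ritzberger (2003). From evolutionary to strategic stability. *Journal of Economic Theory* 113, 51–75.

Fudenberg, D., D. Levine and E. Maskin (1994). The folk theorem with imperfect public information. *Econometrica* 62, 997–1039.

Gossner, O. (1995). The folk theorem for finitely repeated games with mixed strategies. *International Journal of Game Theory* 24, 95–107.

Govindan, S. and A. Robson (1998). Forward induction, public randomization, and admissibility. *Journal of Economic Theory* 82, 451–457.

Govindan, S. and R. Wilson (2005). Essential equilibria. *Proceedings of the National Academy of Sciences* 102, 15706–15711.

Govindan, S. and R. Wilson (2025). Axiomatic equilibrium selection in generic extensive-form games. arXiv:2504.16908, revised version.

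Gul, F. and D. Pearce (1996). Forward induction and public randomization. *Journal of Economic Theory* 70, 43–64.

Harsanyi, J. (1973). Oddness of the number of equilibrium points: a new proof. *International Journal of Game Theory* 2, 235–250.

Kohlberg, E. and J.-F. Mertens (1986). On the strategic stability of equilibria. *Econometrica* 54, 1003–1037.

McKelvey, R. and A. McLennan (1997). The maximal number of regular totally mixed Nash equilibria. *Journal of Economic Theory* 72, 411–425.

McLennan, A. (2018). *Advanced Fixed Point Theory for Economics*. Springer.

Mertens, J.-F. (1989). Stable equilibria—a reformulation, Part I. *Mathematics of Operations Research* 14, 575–625.

Osborne, M. (1990). Signaling, forward induction, and stability in finitely repeated games. *Journal of Economic Theory* 50, 22–36.

Pahl, L. and C. Pimienta (2024). Robust equilibria in generic extensive-form games. arXiv:2412.18449.

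van Damme, E. (1989). Stable equilibria and forward induction. *Journal of Economic Theory* 48, 476–496.
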